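# Singular semilinear equations in nondivergence form: the Dini threshold and optimal gradient integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-a_{ij}\partial_{ij}u=fu^{-\gamma}$ with $\gamma>0$ and $0\le f\in L^1(\Omega)$. If the coefficients have Dini mean oscillation, then in every bounded domain there is exactly one solution with $u^{(1+\gamma)/2}\in H^1_0$. No differentiability or smallness of the coefficients is needed. Existence fails for every non-Dini modulus of continuity. We also find the optimal Lorentz space for the gradient. In particular, in Lipschitz domains $u\in W^{1,q}_0$ for all $\gamma>1$ and $q<1+1/\gamma$. This answers a question of Kałamajska, Peša and Rutkowski.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_r=\{x\in\Omega:\delta(x)<r\}$. Let $Pu=\sum a_{ij}\partial_{ij}u$, where $A=(a_{ij})$ is symmetric and uniformly continuous on $\mathbb R^d$, with $\lambda I\le A\le\lambda^{-1}I$. We consider

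$$-Pu=fu^{-\gamma},\qquad u>0\quad\text{in }\Omega,\tag{1}$$

with zero boundary values. Throughout, $\gamma>0$, $\beta=(1+\gamma)/2$, $f\ge0$ and $f\not\equiv0$. One form of the boundary condition is

$$\lim_{r\to0}\frac1r\int_{\Omega_r}u=0.\tag{Tr}$$

### Known results

The approximation method for (1) goes back to Crandall, Rabinowitz and Tartar [CRT]. For divergence form operators and $f\in L^1$, Boccardo and Orsina [BO] proved existence, and Oliva and Petitta [OP1] proved uniqueness under (Tr). See also [GMM], [Kl] and the survey [OP2].

For nondivergence form operators and $f\in L^1$, the best results I know are those of Kałamajska, Peša and Rutkowski [KPR].

* **Existence** [KPR, Theorem 1.1]. Suppose that $\Omega\in C^{1,1}$, $A\in C^1(\overline\Omega)$, and $\|\operatorname{div}A\|_\infty$ is small in terms of $\gamma,\lambda,\Omega$. Then there is a weak solution with (Tr), $u^\beta\in H^1_0$ and $u\ge c\delta$.
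* **Regularity** (same theorem). For $\gamma\le1$ it asserts $u\in W_0^{1,q}$ with $q=d(1+\gamma)/(d-1+\gamma)$. For $1<\gamma<2$ it gives $u\in W^{1,q}_0$ for $q<2/\gamma$. For $\gamma\ge2$ it gives only $u\in H^1_{\rm loc}$.
* **Uniqueness** [KPR, Theorem 1.2]. If $\Omega\in C^2$ and $A\in C^2(\overline\Omega)$, at most one distributional solution satisfies (Tr).

Section 5 of [KPR] poses two problems. The first asks for less regular matrices, general nonlinearities or nonlocal operators. The second asks whether $u\in W^{1,1}_0$ for $\gamma=2$, and what holds for $\gamma>2$. For special data comparable to a power of $\delta$, sharp Sobolev exponents for the Laplacian are known [Si]. For general $L^1$ data, [KPR] notes that even the range $q<2/\gamma$ was apparently unknown in divergence form.

### Solutions

Since $A$ need not be differentiable, we define solutions through Green operators. The letter $D$ denotes a smooth domain with $D\Subset\Omega$. Put $\mathcal W(D)=\bigcap_{p<\infty}W^{2,p}(D)\subset C^1(\overline D)$. A function $H\in\mathcal W_{\rm loc}$ with $PH=0$ a.e. is called *$P$-harmonic*.

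For $F\in L^\infty(D)$, let $G_DF\in\mathcal W(D)$ be the solution of $-Pv=F$, $v|_{\partial D}=0$ [GT, Theorem 9.15]. By the Aleksandrov estimate, $F\mapsto G_DF(x)$ is integration against a nonnegative kernel. This defines $G_DF\in[0,\infty]$ for every measurable $F\ge0$.

**Definition.** Let $h:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing. A function $u\in L^1_{\rm loc}(\Omega)$ is a *solution* of $-Pu=fh(u)$ if $u>0$ a.e., $F=fh(u)\in L^1_{\rm loc}(\Omega)$, and for every $D$

$$u=G_DF+H_D\quad\text{a.e. in }D,\qquad\text{with } H_D\ P\text{-harmonic in }D.$$

The definition contains no boundary condition. Lemma 9 shows that it agrees with the weak and distributional formulations of the equation in [KPR], under the hypotheses made there.

### New results

The matrix $A$ has *Dini mean oscillation*, written $A\in\mathrm{DMO}$, if

$$\int_0^1\frac{\omega_A(r)}r\,dr<\infty,\qquad \omega_A(r)=\sup_x\frac1{|B_r|}\int_{B_r(x)}|A-(A)_{B_r(x)}|,$$

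where $(A)_B$ is the mean over $B$. This includes all Dini continuous matrices. It includes those of [KPR], which are Lipschitz and have uniformly elliptic Lipschitz extensions to $\mathbb R^d$.

**Theorem 1 (existence and uniqueness).** Let $\Omega$ be any bounded domain, $A\in\mathrm{DMO}$, $\gamma>0$ and $f\in L^1(\Omega)$. Then (1) has exactly one solution $u$ with $u^\beta\in H^1_0(\Omega)$, and

$$\int_\Omega|\nabla u^\beta|^2\le C\|f\|_{L^1}.\tag{2}$$

This $u$ is the least solution of (1). It lies in $L^1(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$, is locally bounded away from zero, and lies in $H^1_{\rm loc}$ if $\gamma\ge1$. Any solution $v$ with $v^s\in H^1_0(\Omega)$ for some $s\ge1/2$ equals $u$. If $\Omega\in C^{1,1}$, then $u\ge c\delta$ for some $c>0$.

Let $L^{q,s}$ be the Lorentz space, with $\|g\|_{q,s}^s=\int_0^\infty(t^{1/q}g^*(t))^s\,dt/t$, where $g^*$ is the decreasing rearrangement. Set

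$$q_\gamma=\frac{d(1+\gamma)}{d-1+\gamma}\quad(\gamma\le1),\qquad q_\gamma=1+\frac1\gamma\quad(\gamma\ge1).$$

**Theorem 2 (optimal gradient integrability).** Let $u$ be as in Theorem 1. If $\gamma>1$, assume $|\Omega_r|\le Kr$ for all $r>0$, which holds in Lipschitz domains. If $\gamma<1$, assume $d\ge3$. Then

$$\|\nabla u\|_{L^{q_\gamma,1+\gamma}(\Omega)}\le C\|f\|_{L^1}^{1/(1+\gamma)}.\tag{3}$$

Moreover $u\in W^{1,q}_0(\Omega)$ for $1\le q<q_\gamma$, and also for $q=q_\gamma$ if $\gamma\le1$.

Both indices in (3) are optimal. For the Laplacian in a ball there is $f\in L^1$ such that $\nabla u\notin L^{q_\gamma,s}$ for every $s<1+\gamma$. In particular, $u\notin W^{1,1+1/\gamma}$ in general when $\gamma>1$.

In the remaining case $d=2$, $\gamma<1$, we have $u\in W_0^{1,q}$ for all $q<2$, but in general $u\notin H^1$.

**Theorem 3 (the Dini condition is necessary).** Let $\Omega$ be any bounded domain. Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(r)\,dr/r=\infty$. Then there are a matrix $A$ with

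$$\tfrac12I\le A\le I,\qquad |A(x)-A(y)|\le\omega(|x-y|),$$

and a compactly supported $f\in L^1(\Omega)$, such that (1) has no solution for any $\gamma>0$, whatever the boundary values. Moreover, the standard approximations (5) tend to $+\infty$ locally uniformly.

**Theorem 4 (general nonlinearities and the trace condition).** Let $\Omega\in C^{1,\alpha}$ for some $\alpha>0$, and let $A\in\mathrm{DMO}$. Let $h:(0,\infty)\to(0,\infty)$ be continuous and nonincreasing, and assume only $\int_\Omega f\delta<\infty$. Then $-Pu=fh(u)$ has exactly one solution satisfying (Tr). For $h(s)=s^{-\gamma}$ and $f\in L^1$, it is the solution of Theorem 1.

By Theorems 1 and 3, problem (1) is solvable for all $f\in L^1$ and all elliptic matrices with modulus $\omega$ **if and only if** $\omega$ is Dini.

Theorem 2 settles the second problem of [KPR]. To my knowledge, the case $\gamma>1$ is new even for the Laplacian. Its last assertion shows that the endpoint exponent in [KPR, Theorem 1.1(d)] must be excluded when $d=2$.

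Theorem 4 contains [KPR, Theorem 1.2]. It answers the first problem of [KPR] for DMO matrices and nonincreasing nonlinearities. Nonlocal operators are not considered here.

Constants $C$ may depend on $d,A,\Omega,\gamma$. They do not depend on $f$, on $D$, or on approximation parameters.

## 2. Approximation

In this section $A$ is only uniformly continuous, and $f\in L^1_{\rm loc}$. We use the following facts from [GT, Chapter 9].

* The Aleksandrov estimate (Theorem 9.1): if $z\in\mathcal W(D)$ and $z\le0$ on $\partial D$, then
$$\sup_Dz\le C\|(-Pz)_+\|_{L^d(\{z>0\})}.\tag{4}$$
* The strong maximum principle, the local maximum principle and the weak Harnack inequality (Theorems 9.6, 9.20 and 9.22).
* Interior estimates (Theorems 9.11 and 9.20). They imply that $L^1_{\rm loc}$ limits of $P$-harmonic functions are $P$-harmonic. They also give $|\nabla H(x)|\le Cr^{-d-1}\int_{B_r(x)}|H|$ if $H$ is $P$-harmonic in $B_r(x)\subset\Omega$.

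Fix smooth domains $D_1\Subset D_2\Subset\cdots$ exhausting $\Omega$. For $F\ge0$, the functions $G_{D_n}F$ increase with $n$ by (4). Call their limit $G_\Omega F$.

Put $f_n=\min(f,n)$. The map $v\mapsto G_{D_n}(f_nh(v_++1/n))$ is continuous on $C(\overline{D_n})$ and has relatively compact range. Schauder's theorem gives $0\le u_n\in\mathcal W(D_n)$ with

$$-Pu_n=F_n:=f_nh(u_n+1/n)\ \text{ in }D_n,\qquad u_n=0\ \text{ on }\partial D_n.\tag{5}$$

Extend $u_n$ by zero.

**Lemma 5.**

(a) We have $u_n\le u_{n+1}$, and $u_n>0$ in $D_n$ for large $n$. For every $\varepsilon>0$,
$$u_n\le\varepsilon+h(\varepsilon)G_\Omega f.\tag{6}$$

(b) If $v$ is any solution of $-Pv=fh(v)$, then $u_n\le v$ for all $n$, and
$$v=G_\Omega(fh(v))+H$$
with $H\ge0$ and $P$-harmonic in $\Omega$. We call $H$ the *harmonic part* of $v$.

*Proof.* (a) Both $z=u_n-u_{n+1}$ and $z=u_n-\varepsilon-h(\varepsilon)G_{D_n}f_n$ satisfy $z\le0$ on $\partial D_n$ and $-Pz\le0$ on $\{z>0\}$. Apply (4). Positivity follows from the strong maximum principle.

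(b) Fix $n$. Let $F=fh(v)$ and
$$v_k=G_{D_{n+1}}\min(F,k)+H_{D_{n+1}}.$$
Then $v_k\in\mathcal W_{\rm loc}(D_{n+1})$, $-Pv_k=\min(F,k)\ge0$, and $v_k\uparrow v$ a.e. Hence $(-v_k)_+\to0$ in $L^1_{\rm loc}(D_{n+1})$. The local maximum principle for the subsolutions $-v_k$ gives
$$\varepsilon_k:=\max_{\overline{D_n}}(-v_k)_+\to0.$$
By (4), $v_k+\varepsilon_k\ge G_{D_n}\min(F,k)$ in $D_n$. Letting $k\to\infty$ gives $H_{D_n}\ge0$. The functions $H_{D_n}=v-G_{D_n}F$ decrease with $n$, so they converge in $L^1_{\rm loc}$ to a $P$-harmonic $H\ge0$. This proves the decomposition.

Next let $k\ge M:=nh(1/n)$, and note that $F_n\le M$. Where $v\le u_n$ we have $F_n\le\min(F,k)$. Therefore $z=u_n-v_k-\varepsilon_k$ satisfies
$$-Pz\le M\mathbf 1_{\{v_k<u_n<v\}}\quad\text{on }\{z>0\},$$
and $z\le0$ on $\partial D_n$. The sets $D_n\cap\{v_k<u_n<v\}$ decrease to a null set as $k\to\infty$. So (4) gives $u_n\le v$. ∎

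## 3. The invariant density

In Sections 3–6 we assume $A\in\mathrm{DMO}$. We use the Harnack inequality for adjoint solutions, due to Dong, Escauriaza and Kim [DEK]. The following form is [DKL, Theorem 2.1].

> If $A\in\mathrm{DMO}$, $0\le W\in L^1_{\rm loc}(B_{2R})$, and $\int WP\varphi=0$ for all $\varphi\in C_c^\infty(B_{2R})$, then $W$ has a continuous representative and $\sup_{B_R}W\le C_R\inf_{B_R}W$.

Multiplying a nondivergence equation by an invariant density is a classical device in homogenization [AL]. Here it replaces both the differentiability and the smallness assumptions of [KPR].

**Lemma 6.** After changing $A$ outside a neighbourhood of $\overline\Omega$, there is a function $W$ on $\mathbb R^d$ with $C^{-1}\le W\le C$ and

$$\int_{\mathbb R^d}WP\varphi=0\quad\text{for all compactly supported }\varphi\in W^{2,1}(\mathbb R^d).\tag{7}$$

*Proof.* Replace $A$ by $\chi A+(1-\chi)I$, where $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $\overline\Omega$. Extend the result periodically from a large cube. Ellipticity and the DMO property are preserved. Let $\mathbb T$ be the corresponding torus, and fix $p>d$.

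By the $L^p$ theory for continuous coefficients, for large $\mu$ the operator $S=\mu(\mu-P)^{-1}$ is bounded from $L^p(\mathbb T)$ to $W^{2,p}(\mathbb T)\subset C(\mathbb T)$. It is positive by the maximum principle, and $S1=1$. A weak limit of Cesàro averages of $(S^*)^km_0$, for any probability measure $m_0$, is a probability measure $m$ with $m(Sg)=m(g)$ for all $g\in C(\mathbb T)$.

Since $|m(g)|\le\|Sg\|_\infty\le C\|g\|_p$, the measure $m$ has a density $W\ge0$. Taking $g=\varphi-\mu^{-1}P\varphi$ gives $\int_{\mathbb T}WP\varphi=0$ for smooth periodic $\varphi$. Periodizing test functions gives (7) for $\varphi\in C_c^\infty(\mathbb R^d)$. The Harnack inequality and periodicity give the two bounds on $W$. Then (7) follows by density. ∎

Let $v\in\mathcal W(D)$ vanish on $\partial D$, and let $\Phi$ be $C^1$ on the range of $v$, with $\Phi(0)=0$. Then

$$\int_DW\,\Phi'(v)\,A\nabla v\cdot\nabla v=\int_DW\,\Phi(v)\,(-Pv).\tag{8}$$

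Indeed, $\varphi=\int_0^v\Phi$ vanishes on $\partial D$ together with its gradient. Its extension by zero is therefore admissible in (7), and this gives (8).

**Lemma 7.**

(a) $\|G_DF\|_{W^{1,1}(D)}\le C\|F\|_{L^1(D)}$. Consequently $\|G_\Omega F\|_{L^1}\le C\|F\|_{L^1}$.

(b) Let $0\le v\in\mathcal W(D)$ with $Pv\le0$. If $k>0$, $\eta\in C_c^\infty(D)$ and $0\le\eta\le1$, then
$$\int_{\{v<k\}}\eta^2|\nabla v|^2\le Ck^2\int\big(|\nabla\eta|^2+|\nabla^2\eta|\big).\tag{9}$$

*Proof.* (a) We use a test function of Boccardo–Gallouët type [BG]. By linearity and truncation we may assume that $F\ge0$ is bounded and $\|F\|_1=1$. Put $v=G_DF$ and $a=1/(2d-1)$. Identity (8) with $\Phi(s)=1-(1+s)^{-a}$ gives
$$\int_D(1+v)^{-1-a}|\nabla v|^2\le C.$$
Thus $(1+v)^{(1-a)/2}-1$ is bounded in $H^1_0(\Omega)\subset L^{2d/(d-1)}(\Omega)$. Since $(1-a)d/(d-1)=1+a$, we get $\int_D(1+v)^{1+a}\le C$. Cauchy–Schwarz gives $\int_D|\nabla v|\le C$, and (a) follows.

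(b) Let $z=(k-v)_+$. Then $z^2\in\mathcal W(D)$ and $P(z^2)\ge2A\nabla z\cdot\nabla z$. Apply (7) to $\eta^2z^2$:
$$2\int W\eta^2A\nabla z\cdot\nabla z\le-\int W\big(8\eta z\,A\nabla\eta\cdot\nabla z+z^2P(\eta^2)\big).$$
Young's inequality and $0\le z\le k$ give (9). ∎

The next estimate is the key to uniqueness in arbitrary domains. It rests on compensated compactness, as does the form boundedness of divergence-free drifts in [MV].

**Lemma 8.** For $z\in H^1(\mathbb R^d)$ and $\psi\in C_c^\infty(\mathbb R^d)$,
$$\Big|\int Wz\,P\psi\Big|\le C\|\nabla z\|_2\|\nabla\psi\|_2.$$

*Proof.* By density, assume $z\in C_c^\infty$. Let $\Gamma$ be the fundamental solution of $\Delta$. Put $X=z\nabla\psi$ and $\pi=\Gamma*\operatorname{div}X$. Then $\nabla^m\pi=O(|x|^{1-d-m})$ at infinity for $m=0,1,2$. Cutting off at radius $R\to\infty$ in (7) gives $\int WP\pi=0$.

Set
$$J_{kj}=\partial_kX_j-\partial_jX_k=\partial_kz\,\partial_j\psi-\partial_jz\,\partial_k\psi.$$
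Since $\sum_k\partial_kJ_{kj}=\Delta X_j-\partial_j\operatorname{div}X$, we have
$$\partial_iX_j-\partial_{ij}\pi=\sum_k\partial_{ik}(\Gamma*J_{kj}).$$
By the theorem of Coifman, Lions, Meyer and Semmes [CLMS], the Jacobians $J_{kj}$ lie in the Hardy space $\mathcal H^1$, with norm at most $C\|\nabla z\|_2\|\nabla\psi\|_2$. Second order Riesz transforms are bounded from $\mathcal H^1$ to $L^1$. Hence
$$\Big|\sum_{i,j}\int Wa_{ij}\partial_iX_j\Big|=\Big|\sum_{i,j}\int Wa_{ij}(\partial_iX_j-\partial_{ij}\pi)\Big|\le C\|\nabla z\|_2\|\nabla\psi\|_2.$$
Finally, $\sum a_{ij}\partial_iX_j=zP\psi+A\nabla z\cdot\nabla\psi$, and the last term is handled by Cauchy–Schwarz. ∎

**Lemma 9 (consistency with [KPR]).** Let $u\in L^1_{\rm loc}$ be positive a.e., with $F=fh(u)\in L^1_{\rm loc}$. If $A$ is locally Lipschitz in $\Omega$, then $u$ is a solution if and only if $u\in W^{1,1}_{\rm loc}$ and
$$\int A\nabla u\cdot\nabla\varphi+(\operatorname{div}A\cdot\nabla u)\varphi=\int F\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).$$
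If $A\in C^2(\Omega)$, this is also equivalent to $-\int uP^*\varphi=\int F\varphi$ for all such $\varphi$, where $P^*\varphi=\sum\partial_{ij}(a_{ij}\varphi)$.

*Proof.* By Lemma 7(a) and truncation, $G_DF$ satisfies these identities in $D$. Every $P$-harmonic function satisfies their homogeneous versions. It remains to show that a solution $H$ of a homogeneous version in $D$ is $P$-harmonic.

Suppose first that $H\in W^{1,1}_{\rm loc}$, and let $H_\varepsilon$ be its mollifications. Friedrichs' commutator lemma, applied to the functions $\partial_jH\in L^1_{\rm loc}$, gives $PH_\varepsilon\to0$ in $L^1_{\rm loc}$. For $D'\Subset D$, the $P$-harmonic functions $H_\varepsilon+G_{D'}(PH_\varepsilon)$ converge to $H$ in $L^1(D')$ by Lemma 7(a). So $H$ is $P$-harmonic.

In the distributional case we use the following regularity theorem [BKR, Section 2]. If $H\in L^1_{\rm loc}$ and $\int H(P\varphi+b\cdot\nabla\varphi+c\varphi)=0$ for all test functions, with $A$ elliptic and locally Lipschitz and $b,c$ locally bounded, then $H\in W^{1,p}_{\rm loc}$ for all $p<\infty$. For $A\in C^2$ the operator $P^*$ has this form, so the first case applies. ∎

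## 4. Proof of Theorem 1

**Proposition 10.** Suppose $f\in L^1_{\rm loc}$ and $G_\Omega f\in L^1(\Omega)$. Then $u=\lim u_n$ is the least solution of $-Pu=fh(u)$. It lies in $L^1(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$ and is locally bounded away from zero. Every solution with zero harmonic part equals $u$.

*Proof.* By Lemma 5(a), $u\in L^1(\Omega)$, and on each $D$ we have $u_n\ge c_D>0$ for large $n$. Dominated convergence gives $F_n\to F=fh(u)$ in $L^1(D)$. By Lemma 7(a), the $P$-harmonic functions $u_n-G_DF_n$ converge in $L^1(D)$ to $u-G_DF$. Thus $u$ is a solution and $u\in W^{1,1}_{\rm loc}$. It is the least solution by Lemma 5(b).

If a solution $v$ has zero harmonic part, then
$$v=G_\Omega(fh(v))\le G_\Omega(fh(u))\le u\le v.\qquad∎$$

**Lemma 11.** If $H$ is $P$-harmonic in $\Omega$ and $H\le w^2$ a.e. for some $w\in H^1_0(\Omega)$, then $H\le0$.

*Proof.* Fix $\varepsilon>0$. Choose $\varphi\in C_c^\infty(\Omega)$ with $\|w-\varphi\|_{H^1}<\varepsilon$, and take any $D\supset\operatorname{supp}\varphi$. Near $\partial D$ we have $|w-\varphi|\ge\sqrt{H_+}$ a.e., and $\sqrt{H_+}$ is continuous. Hence a sufficiently fine mollification $\psi\in C_c^\infty(\mathbb R^d)$ of $|w-\varphi|$ satisfies
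$$\|\psi\|_{H^1(\mathbb R^d)}\le\varepsilon,\qquad \psi^2\ge H-\varepsilon\ \text{ on }\partial D.$$

Let $z=G_D(P\psi)$, extended by zero. By (8) and Lemma 8,
$$\int_DWA\nabla z\cdot\nabla z=\int WzP\psi\le C\varepsilon\|\nabla z\|_2.$$
So $g=\psi+z$ is $P$-harmonic in $D$, equals $\psi$ on $\partial D$, and satisfies $\|g\|_{H^1(D)}\le C\varepsilon$.

The function
$$V=g^2+2G_D(A\nabla g\cdot\nabla g)\ge0$$
is $P$-harmonic in $D$ and equals $\psi^2$ on $\partial D$. By (4), $H\le\varepsilon+V$ in $D$. By Lemma 7(a), $\int_DV\le C\varepsilon^2$. Thus
$$\int_DH_+\le\varepsilon|\Omega|+C\varepsilon^2.$$
Let $D\uparrow\Omega$, and then let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* Take $h(s)=s^{-\gamma}$. Lemma 7(a) gives $G_\Omega f\in L^1$, so Proposition 10 provides the least solution $u$.

Apply (8) to $u_n$ with $\Phi(s)=(s+1/n)^\gamma-n^{-\gamma}$. Since $\Phi(u_n)F_n\le f$,
$$\gamma\int_{D_n}W(u_n+1/n)^{\gamma-1}A\nabla u_n\cdot\nabla u_n\le\int_\Omega Wf.$$
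Hence $w_n=(u_n+1/n)^\beta-n^{-\beta}\in H^1_0(\Omega)$ satisfies $\|\nabla w_n\|_2^2\le C\|f\|_1$. Since $w_n\to u^\beta$ a.e., we obtain $u^\beta\in H^1_0$ and (2). For $\gamma\ge1$, the local lower bound on $u$ then gives $u\in H^1_{\rm loc}$.

Let $v$ be a solution with $v^s\in H^1_0$ for some $s\ge1/2$, and let $H$ be its harmonic part. For every $\varepsilon>0$,
$$H-\varepsilon\le v-\varepsilon\le(\varepsilon^{1/2-s}v^s)^2.$$
Lemma 11 gives $H\le\varepsilon$. So $H=0$, and $v=u$ by Proposition 10. The choice $s=\beta$ gives the asserted uniqueness.

Finally, let $\Omega\in C^{1,1}$. Let $\zeta\in\mathcal W(\Omega)$ solve $-P\zeta=g:=\min(fu^{-\gamma},1)$ with zero boundary values. By (4), $0\le\zeta-G_{D_n}g\le\max_{\partial D_n}\zeta\to0$. Hence $u\ge G_\Omega g=\zeta$, and $\zeta\ge c\delta$ by Hopf's lemma. ∎

## 5. Proof of Theorem 2

Write $q=q_\gamma$ and $w=u^\beta$. For $\gamma=1$, estimate (3) is (2).

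**The case $\gamma>1$.** The energy bound (2) controls $\nabla u$ where $u$ is large, and (9) controls it where $u$ is small. We balance the two on each boundary layer.

Inequality (9) holds for $u_n$. By weak lower semicontinuity applied to $\min(u_n,k)$, it holds for $u$ and every $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. For $j\in\mathbb Z$ put
$$S_j=\{x\in\Omega:2^{-j-1}\le\delta(x)<2^{-j}\},\qquad e_j=\int_{S_j}u^{\gamma-1}|\nabla u|^2.$$
By (2), $\sum_je_j\le C\|f\|_1$.

Choose $\eta$ equal to $1$ on $S_j$, compactly supported in $\Omega_{2^{1-j}}$, with $|\nabla\eta|^2+|\nabla^2\eta|\le C4^j$. Since $|\Omega_{2^{1-j}}|\le2K2^{-j}$, splitting $S_j$ into $\{u<k\}$ and $\{u\ge k\}$ gives
$$\int_{S_j}|\nabla u|^2\le C2^jk^2+k^{1-\gamma}e_j\qquad\text{for every }k>0.$$
Take $k=(2^{-j}e_j)^{1/(1+\gamma)}$, or let $k\to0$ if $e_j=0$. This yields
$$\|\nabla u\|_{L^2(S_j)}\le C2^{j\sigma}a_j,\qquad a_j=e_j^{1/(1+\gamma)},\qquad\sigma=\frac{\gamma-1}{2(\gamma+1)}=\frac1q-\frac12>0.$$

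Let $g=|\nabla u|$ and $t_j=2K2^{-j}$. The set $\Omega_{2^{-j}}$ has measure at most $t_j/2$, and its complement in $\Omega$ is $\bigcup_{i<j}S_i$. Chebyshev's inequality gives
$$g^*(t_j)\le(t_j/2)^{-1/2}\sum_{i<j}\|g\|_{L^2(S_i)}.$$
Therefore
$$t_j^{1/q}g^*(t_j)\le C\sum_{i<j}2^{-(j-i)\sigma}a_i.$$
By Young's convolution inequality in $\ell^{1+\gamma}(\mathbb Z)$,
$$\|g\|_{q,1+\gamma}^{1+\gamma}\le C\sum_j\big(t_j^{1/q}g^*(t_j)\big)^{1+\gamma}\le C\sum_je_j\le C\|f\|_1.$$
This is (3).

**The case $\gamma<1$.** Put $a=(1-\gamma)/(1+\gamma)$, so that $\nabla u=\beta^{-1}w^a\nabla w$. Let $d\ge3$ and $2^*=2d/(d-2)$. The Sobolev–Lorentz embedding $\|w\|_{2^*,2}\le C\|\nabla w\|_2$ gives $\|w^a\|_{2^*/a,\,2/a}\le C\|\nabla w\|_2^a$. We have
$$\frac12+\frac a{2^*}=\frac1q,\qquad\frac12+\frac a2=\frac1{1+\gamma}.$$
Hölder's inequality in Lorentz spaces [ON] gives $\|\nabla u\|_{q,1+\gamma}\le C\|\nabla w\|_2^{1+a}$, and (3) follows from (2). If $d=2$, then $w\in L^p$ for all finite $p$, so $\nabla u\in L^p$ for all $p<2$.

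**Boundary values.** Suppose $\nabla u\in L^p(\Omega)$ with $1\le p\le2$. The truncation $\min((u-\varepsilon)_+,1/\varepsilon)$ is a Lipschitz function of $w$ that vanishes at $0$. So it belongs to $H^1_0\subset W^{1,p}_0$. As $\varepsilon\to0$, the truncations converge a.e. to $u$, and their gradients converge in $L^p$ to $\nabla u$. By Poincaré's inequality, $u\in W_0^{1,p}$.

Estimate (3) allows every $p<q$. It also allows $p=q$ when $\gamma\le1$, because then $1+\gamma\le q$.

**Optimality.** Let $P=\Delta$ and $\Omega=B_1$. Let $m\not\equiv0$ be nondecreasing, locally Lipschitz and integrable on $(0,1)$, with $m(0+)=0$. Define
$$u(x)=\int_{|x|}^1m(t)\,t^{1-d}\,dt.$$
Then $-\Delta u=|x|^{1-d}m'(|x|)$ in distributions. So $u$ solves (1) with $f=u^\gamma|x|^{1-d}m'$, and $\|f\|_1=c_d\int_0^1u^\gamma m'\,dt$. Since $u\to0$ at $\partial B_1$, its harmonic part vanishes. Hence $u$ is the solution of Theorem 1 whenever $f\in L^1$.

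For small $t$ let
$$\ell(t)=(\log 1/t)^{-1/(1+\gamma)}(\log\log1/t)^{-1}.$$
The integral $\int_0\ell^s\,dt/t$ converges exactly when $s\ge1+\gamma$.

* If $\gamma\ge1$, take $m=0$ near $0$ and $m(1-t)=t^{-\gamma/(1+\gamma)}\ell(t)$ for small $t$. At distance $t$ from the boundary, $u\asymp t^{1/(1+\gamma)}\ell(t)$ and $|\nabla u|\asymp t^{-1/q}\ell(t)$.
* If $\gamma<1$ and $d\ge3$, take $m(t)=t^{(d-2)\gamma/(1+\gamma)}\ell(t)$ for small $t$, and constant afterwards. At $|x|=t$ small, $u\asymp t^{-(d-2)/(1+\gamma)}\ell(t)$ and $|\nabla u|=t^{-d/q}\ell(t)$.

In both cases $u^\gamma m'\asymp\ell(t)^{1+\gamma}/t$, so $f\in L^1$. Also $|\nabla u|^*(\tau)\asymp\tau^{-1/q}\ell(\tau)$ for small $\tau$. Hence $\nabla u\notin L^{q,s}$ for $s<1+\gamma$. If $\gamma>1$, this includes $s=q$.

If $d=2$ and $\gamma<1$, take $m(t)=(\log1/t)^{-1/2}$ for small $t$, and constant afterwards. Then $u^\gamma m'\asymp t^{-1}(\log1/t)^{(\gamma-3)/2}$ is integrable, while $\int|\nabla u|^2=2\pi\int_0^1m^2\,dt/t=\infty$. ∎

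**Remark.** For $\gamma>1$ the proof used only $u^\beta\in H^1_0$, (2) and (9). These also hold for the Boccardo–Orsina solution of $-\operatorname{div}(A\nabla u)=fu^{-\gamma}$ with bounded measurable elliptic $A$, where (9) follows from the usual Caccioppoli inequality. So (3) holds for that solution as well.

## 6. Proof of Theorem 4

We use the following bound of Choi, Dong, Kim and Kim [CDKK], in the form stated in the introduction of [DKS].

> Let $d\ge3$, $\Omega\in C^{1,\alpha}$, $A\in\mathrm{DMO}$ and $b\in L^\infty$. The Green function of $P+b\cdot\nabla$ in $\Omega$ satisfies
> $$0\le G(x,y)\le C|x-y|^{2-d}\min\Big(1,\frac{\delta(x)}{|x-y|}\Big)\min\Big(1,\frac{\delta(y)}{|x-y|}\Big).$$

**Lemma 12.** Let $\Omega\in C^{1,\alpha}$ and $d\ge2$. If $F\ge0$ and $\int F\delta<\infty$, then $\|G_\Omega F\|_{L^1}\le C\int F\delta$, and $G_\Omega F$ satisfies (Tr).

*Proof.* Let $d\ge3$. By the maximum principle and monotone convergence, $G_\Omega F(x)\le\int G(x,y)F(y)\,dy$. Put $k_r(y)=r^{-1}\int_{\Omega_r}G(x,y)\,dx$. For $x\in\Omega_r$,
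$$G(x,y)\le C\delta(y)|x-y|^{1-d}\min(1,r/|x-y|).$$
Also $|\Omega_r\cap B_t(y)|\le Crt^{d-1}$ for $t\ge r$. Integrating over $B_r(y)$ and the dyadic annuli around it gives
$$k_r(y)\le C\delta(y)\Big(1+\sum_{j\ge0}2^{-j}\Big)\le C\delta(y).$$
For fixed $y$ we have $k_r(y)=O(r)$ as $r\to0$. Taking $r=\operatorname{diam}\Omega$ proves the first assertion. Dominated convergence proves the second.

For $d=2$, translate $\Omega$ so that $\overline\Omega\subset\{x_1>0\}$. Rotate it to obtain the $C^{1,\alpha}$ domain
$$\widetilde\Omega=\{x\in\mathbb R^3:(\varrho,x_3)\in\Omega\},\qquad\varrho=(x_1^2+x_2^2)^{1/2}.$$
Let $L$ have principal matrix $\operatorname{diag}(A,1)$ in the frame $(e_\varrho,e_3,e_\theta)$, and drift $-e_\varrho/\varrho$. Near $\widetilde\Omega$ this matrix is DMO and the drift is bounded. Axisymmetric lifts satisfy $L\tilde v=\widetilde{Pv}$. So the lift of $G_\Omega F$ is at most the $L$-Green potential of $\tilde F$. Lifting preserves the distance to the boundary and changes integrals by bounded factors. Both assertions therefore follow from the three-dimensional computation. ∎

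*Proof of Theorem 4.* By Lemma 12 and Proposition 10, the least solution $u$ exists. By (6) and Lemma 12,
$$\limsup_{r\to0}\frac1r\int_{\Omega_r}u\le C\varepsilon$$
for every $\varepsilon>0$. So $u$ satisfies (Tr).

Let $v$ be any solution with (Tr). Its harmonic part $H$ also satisfies (Tr), since $0\le H\le v$. Choose a smooth $0\le\eta\le1$ with $\eta=0$ on $\Omega_{r/4}$, $\eta=1$ on $\Omega\setminus\Omega_{r/2}$, and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. By (4), $\eta H\le G_\Omega|P(\eta H)|$. Lemma 12 and the interior gradient estimate on balls of radius $r/8$ give
$$\int_\Omega\eta H\le C\int_\Omega\delta\,|P(\eta H)|\le C\int_{\{r/4\le\delta\le r/2\}}\Big(|\nabla H|+\frac Hr\Big)\le\frac Cr\int_{\Omega_r}H.$$
Letting $r\to0$ gives $H=0$, so $v=u$ by Proposition 10. The last assertion holds because Theorem 1 also produces the least solution. ∎

## 7. Proof of Theorem 3

Bauman [Ba] showed that adjoint solutions can be unbounded when $A$ is merely continuous. We need an invariant density that blows up on a set of positive capacity, for a prescribed non-Dini modulus. We build it from radial matrices of Gilbarg–Serrin type, nested like the coated spheres of Hashin and Shtrikman.

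Translations and dilations preserve the hypotheses on $\omega$, so assume $\overline{B_2}\subset\Omega$.

**Step 1: a Cantor set.** For small $\rho$, the ball $B_{1/2}$ contains $N\ge c_d\rho^{-d}$ disjoint closed balls of radius $\rho$. Fix $\rho$ so small that
$$N\rho^{d-2}\ge4.\tag{10}$$
Start from $\mathcal B_0=\{B_1\}$ and repeat this configuration inside each ball. This gives families $\mathcal B_k$ of $N^k$ disjoint balls of radius $\rho^k$. Their unions $E_k$ decrease, and
$$|E_k|=|B_1|(N\rho^d)^k\le|B_1|2^{-dk}.$$
For $Q\in\mathcal B_k$ with centre $x_Q$, write $y_Q=(x-x_Q)/\rho^k$. The annuli $\{1/2\le|y_Q|\le3/4\}$, over all balls of all generations, are pairwise disjoint.

**Step 2: the coefficients.** Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[3/4,\infty)$. Put $\varepsilon_k=c\,\omega(\rho^k)$, with $c>0$ to be chosen. Then $\varepsilon_k\to0$ and $\sum\varepsilon_k=\infty$. Define
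$$T(y)=\frac{|y|\chi'(|y|)}{d-1}\Big(I-\frac{y\otimes y}{|y|^2}\Big),$$
$$A=I+\sum_{k\ge0}\varepsilon_k\sum_{Q\in\mathcal B_k}T(y_Q),\qquad W=\exp\Big(\sum_{k\ge0}\varepsilon_k\sum_{Q\in\mathcal B_k}\chi(|y_Q|)\Big).$$

The terms of $A-I$ are negative semidefinite and are supported in the disjoint annuli. Between points $x$ and $x'$, a term of generation $k$ changes by at most
$$C_d\,\varepsilon_k\min(1,|x-x'|/\rho^k)\le C_d\,c\,\omega(|x-x'|),$$
by concavity and monotonicity of $\omega$. At most two terms are nonzero at $x$ or $x'$. So for small $c$, the matrix $A$ has modulus $\omega$ and $\frac12I\le A\le I$. Outside $B_1$ we have $A=I$ and $W=1$.

**Step 3: $W$ is invariant.** Truncate both sums at the same generation. The truncated $A$ and $W$ are smooth, and locally constant off the annuli. On the annulus of $Q$, put $r=|x-x_Q|$ and $e=(x-x_Q)/r$. There $W$ depends only on $r$, and
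$$WA=WI+\frac{rW'}{d-1}(I-e\otimes e).$$
For any radial $g$ we have $\operatorname{div}\big(g(r)(I-e\otimes e)\big)=-(d-1)g(r)e/r$. Hence $\operatorname{div}(WA)=W'e-W'e=0$ for every truncation.

On $E_k\setminus E_{k+1}$, the full density satisfies $W\le\exp\sum_{j\le k}\varepsilon_j=e^{o(k)}$. Thus $W\in L^2(B_1)$. Dominated convergence now gives
$$\int WP\varphi=0\quad\text{for all compactly supported }\varphi\in W^{2,2}(\mathbb R^d).\tag{11}$$
Moreover $W\ge1$ everywhere, and
$$W\ge M_k:=\exp\sum_{j<k}\varepsilon_j\quad\text{on }E_k,\qquad M_k\to\infty.$$

**Step 4: the datum.** Choose $c_k\ge0$ with $\sum c_k<\infty$ and $\sum c_kM_k=\infty$. Let
$$f=\sum_kc_k\frac{\mathbf 1_{E_k}}{|E_k|}\in L^1(\Omega).$$
Fix $\gamma>0$, and let $u_n$ solve (5) with $h(s)=s^{-\gamma}$. We claim that
$$\int_{B_2}\log(1+u_n)\to\infty.\tag{12}$$

These integrals increase with $n$. Suppose they are bounded by $\Lambda$. Take $n$ so large that $\overline{B_2}\subset D_n$, and put $z=\log(1+u_n)$. Then
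$$-Pz=\frac{F_n}{1+u_n}+A\nabla z\cdot\nabla z\ge f_ne^{-(1+\gamma)z}+\tfrac12|\nabla z|^2.$$
Let $0\le\eta\in C_c^\infty(B_2)$ equal $1$ near $\overline{B_1}$, and apply (11) to $\eta z$. Since $A=I$ and $W=1$ on the support of $\nabla\eta$,
$$\int W\eta(-Pz)=\int(2\nabla\eta\cdot\nabla z+z\Delta\eta)=-\int z\Delta\eta.$$
Consequently
$$\int_{B_1}Wf_ne^{-(1+\gamma)z}+\frac12\int_{B_1}|\nabla z|^2\le C\Lambda.\tag{13}$$

Let $z_k$ be the mean of $z$ over $E_k$. Each ball of $\mathcal B_k$ contains exactly $N$ balls of $\mathcal B_{k+1}$. Apply Poincaré's inequality on each ball of $\mathcal B_k$ and average. By (10) and (13),
$$|z_{k+1}-z_k|\le C\rho^k\Big(\frac1{|E_k|}\int_{E_k}|\nabla z|^2\Big)^{1/2}\le C(N\rho^{d-2})^{-k/2}\Lambda^{1/2}\le C2^{-k}\Lambda^{1/2}.$$
Since $z_0\le C\Lambda$, we get $z_k\le\Lambda'$, with $\Lambda'$ independent of $k$ and $n$.

Fix $J$. For large $n$ we have $f_n\ge\sum_{k\le J}c_k\mathbf 1_{E_k}/|E_k|$. Jensen's inequality on each $E_k$ and (13) give
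$$e^{-(1+\gamma)\Lambda'}\sum_{k\le J}c_kM_k\le C\Lambda.$$
This fails for large $J$, which proves (12).

By Lemma 5(b), any solution $v\in L^1_{\rm loc}$ would satisfy $u_n\le v$ for all $n$. This contradicts (12), so no solution exists.

Finally, let $U$ be a domain with $B_2\subset U\Subset\Omega$. The weak Harnack inequality and a chain of balls give $\|u_n\|_{L^{p_0}(B_2)}\le C_U\inf_Uu_n$ for some $p_0\in(0,1)$ and all large $n$. Since $\log(1+s)\le Cs^{p_0}$, (12) implies $\inf_Uu_n\to\infty$. ∎

**Remark.** Theorem 3 concerns solutions as defined in Section 1, which obey the comparison principle. For non-Dini coefficients, $W^{2,1}_{\rm loc}$ functions that merely satisfy an equation a.e. can behave pathologically even in the linear case [EM]. We make no claim about such functions.
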